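\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title[Airy statistics, corner modes and universality]{Airy statistics, corner modes and Tracy--Widom universality for random operators on the honeycomb lattice}
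\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the bottom of the spectrum of the Kotowski--Vir\'ag operator on an $N\times N$ piece of the honeycomb lattice, which has gamma weights of shape $\theta$ on the horizontal edges and weight $t$ on the others. Let $t_c=e^{\Psi(\theta/2)}$, where $\Psi$ is the digamma function.
\begin{itemize}
\item For $t>t_c$, the rescaled logarithms of the smallest positive eigenvalues converge to the Airy point process.
\item For $t>t_c$, each corresponding eigenvector is exponentially localized at two corners and converges to a zero mode with an explicit law. These modes and the log-gamma line ensemble determine the eigenvalue up to a factor $1+o(1)$.
\item For $t\leq t_c$, there are no corner modes and the eigenvectors leave the corners.
\end{itemize}
We also study the operator in which every edge carries an independent $d\times d$ matrix with i.i.d.\ entries. For any centered subgaussian entry law, the logarithm of its smallest positive eigenvalue has GUE Tracy--Widom fluctuations when $d$ is a large enough power of $N$. For Gaussian entries $d\gg N^{2/3}$ suffices.
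\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{The bottom of the spectrum}
Kotowski and Vir\'ag \cite{KV} found a random operator on the honeycomb lattice whose inverse consists of the point-to-point partition functions of the log-gamma polymer \cite{Sep}. They proved Tracy--Widom fluctuations for its smallest positive eigenvalue. Barraquand, Corwin and Dimitrov \cite{BCD} then located the phase transition of that eigenvalue through the maximal free energy of the polymer. These papers ask for the joint law of the bottom eigenvalues, for the shape of the eigenvectors, and for the behavior when all edges carry i.i.d.\ weights. We answer the first two questions throughout the phase of exponentially small eigenvalues. We answer the third for matrix-valued weights of growing size.

\begin{definition}\label{DefOp}
Fix $\theta,t>0$ and let $(\omega_x)_{x\in\Z^2}$ be i.i.d.\ gamma variables of shape $\theta$. We call $|x|=x_1+x_2$ the {\em level} of $x$. Put $\Lambda_N=\{0,\dots,N-1\}^2$ and $x^*=(N-1,N-1)-x$. On functions $f:\Lambda_N\to\R$, extended by zero, set
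\begin{equation}
K_Nf(x)=\omega_xf(x)-tf(x-e_1)-tf(x-e_2),\qquad A_N=\begin{pmatrix}0&K_N\\K_N^{T}&0\end{pmatrix}.
\end{equation}
Conjugation by $(-1)^{|x|}$ changes the sign of $t$. Up to this conjugation, $A_N$ is the adjacency matrix of a rhombus in the honeycomb lattice, with weights $\omega_x$ on the horizontal edges and $t$ on the others. Let $\lambda_1\leq\lambda_2\leq\cdots$ be its positive eigenvalues. Let $(u_k)$ and $(v_k)$ be orthonormal families with $K_Nv_k=\lambda_ku_k$ and $K_N^Tu_k=\lambda_kv_k$, so that $(u_k,v_k)$ is the $k$-th eigenvector.

The polymer partition function is $Z(x;y)=\sum_\pi\prod_{z\in\pi}\omega_z^{-1}$, summed over up-right paths from $x$ to $y$. Its recursion in $y$ shows that
\begin{equation}\label{Inverse}
\mathsf Z(x,y):=K_N^{-1}(y,x)=t^{|y|-|x|}Z(x;y).
\end{equation}
We write $\tau_k=\tau_k(N)$ for the total weight of $k$ disjoint paths from $(0,0),\dots,(k-1,0)$ to $(N-k,N-1),\dots,(N-1,N-1)$, with $\tau_0=1$.
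\end{definition}

With $\Psi$ the digamma function, let
\begin{equation}
\gamma=\Psi(\theta/2),\qquad t_c=e^{\gamma},\qquad \kappa=\log (t/t_c),\qquad \sigma_\theta=[-\Psi''(\theta/2)]^{1/3}.
\end{equation}
When $t=1$, the condition $t>t_c$ is the condition $\theta<\theta_c=2\Psi^{-1}(0)$ of \cite{BCD}. We denote by $\mathfrak a_1>\mathfrak a_2>\cdots$ the Airy point process. Its top point has the GUE Tracy--Widom law.

\begin{theorem}\label{T1}{\bf [Eigenvalues]}
If $t>t_c$, then for every $k$, as $N\to\infty$,
\begin{equation}
\left(\frac{-\log\lambda_j-2\kappa N}{\sigma_\theta N^{1/3}}\right)_{j=1}^k\Longrightarrow(\mathfrak a_j)_{j=1}^k .
\end{equation}
\end{theorem}

The limits of the eigenvectors are built from a sequence of Busemann functions.

\begin{definition}\label{DefModes}
For a positive function $h$ on $\Z_{\geq0}^2$ put
\begin{equation}\label{IJ}
I(x)=\frac{h(x+e_1)}{h(x)},\qquad J(x)=\frac{h(x+e_2)}{h(x)},\qquad \check\omega_x=I(x+e_2)+J(x+e_1).
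\end{equation}
Let $\omega^{(1)}=\omega$. Given $\omega^{(i)}$, let $h_i(x)=\lim_n Z(x;(n,n))/Z(0;(n,n))$, computed in the environment $\omega^{(i)}$. Let $I_i$, $J_i$ and $\omega^{(i+1)}$ be given by \eqref{IJ} with $h=h_i$. By Proposition \ref{Buse} below, the limits exist and each $\omega^{(i)}$ has the law of $\omega$.

For $j\geq1$ put $g_j^{(j)}=h_j$. For $i<j$ define $g_j^{(i)}$ by $g_j^{(i)}(0)=0$ and
\begin{equation}\label{Rec}
\begin{split}
g_j^{(i)}(x+e_1)&=I_i(x)g_j^{(i)}(x)+g_j^{(i+1)}(x),\\
g_j^{(i)}(x+e_2)&=J_i(x)g_j^{(i)}(x)-g_j^{(i+1)}(x).
\end{split}
\end{equation}
The two rules are compatible by Lemma \ref{Darboux}. Write $g_j=g_j^{(1)}$ and $\mathsf g_j(x)=t^{j-1-|x|}g_j(x)$. These functions solve the zero mode equation
\begin{equation}\label{Zero}
\omega_xu(x)=tu(x+e_1)+tu(x+e_2),\qquad x\in\Z^2_{\geq0},
\end{equation}
and they lie in $\ell^2$ when $t>t_c$ by Lemma \ref{LLN}. The {\em corner modes} $\varphi_1,\varphi_2,\dots$ are the Gram--Schmidt orthonormalization of $\mathsf g_1,\mathsf g_2,\dots$. We let $r_j$ be the distance from $\mathsf g_j$ to the span of $\mathsf g_1,\dots,\mathsf g_{j-1}$.

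A star, as in $\varphi_j^*$ or $r_j^*$, denotes the same object for the reflected environment $x\mapsto\omega_{x^*}$.
\end{definition}

\begin{theorem}\label{T2}{\bf [Eigenvectors]}
Let $t>t_c$ and $k\geq1$. As $N\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $\min_\pm\|u_k\pm\varphi_k\|_2\to0$ and $\min_\pm\|v_k(\cdot^*)\pm\varphi_k^*\|_2\to0$ in probability.
\item[(b)] For each $\eps>0$, the variables $\max_{x\in\Lambda_N}e^{(\kappa-\eps)|x|}\big(|u_k(x)|+|v_k(x^*)|\big)$ are tight.
\item[(c)] $\lambda_k\cdot r_kr_k^*\cdot t^{2N-2k}\,\tau_k/\tau_{k-1}\to1$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}{\bf [Transition]}
If $t>t_c$, then almost surely the $\ell^2$ solutions of \eqref{Zero} form an infinite-dimensional space. If $t\leq t_c$, then almost surely \eqref{Zero} has no nonzero bounded solution, and $u_k(x)\to0$ for all fixed $k$ and $x$.
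\end{theorem}

The last theorem concerns an operator in which all edges have the same law and no solvability is assumed. Let $\xi$ be a real subgaussian variable with mean $0$ and variance $1$. Let $a_x,b_x,c_x$, for $x\in\Z^2$, be independent $d\times d$ matrices whose entries are i.i.d.\ copies of $\xi$. For $f:\Lambda_N\to\R^d$ put
\begin{equation}\label{Block}
\mathbf K f(x)=a_xf(x)+b_xf(x-e_1)+c_xf(x-e_2).
\end{equation}
Let $\boldsymbol\lambda$ be the smallest singular value of $\mathbf K$. It is the smallest nonnegative eigenvalue of the honeycomb adjacency operator with these matrices on the edges.

\begin{theorem}\label{T4}{\bf [Universality]}
There is a constant $C$, depending only on the law of $\xi$, with the following property. If $d=d(N)\geq N^C$ and $\log d=o(N^{1/3})$, then
\begin{equation}\label{T4E}
\frac{-2\log\boldsymbol\lambda-2N\big(\log(d/2)-\Psi(1/4)\big)}{\sigma_{1/2}N^{1/3}}\Longrightarrow\mathfrak a_1 .
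\end{equation}
If $\xi$ is Gaussian, the condition $d\geq N^C$ can be replaced by $d/N^{2/3}\to\infty$.
\end{theorem}

Theorem \ref{T1} proves \cite[Conjecture 1.3]{KV} for the gamma model. The range $t>t_c$ is the one predicted in \cite[Sections 2.2.2 and 2.2.3]{BCD}. The case $k=1$, $t=1$ is \cite[Corollary 2.8]{BCD} and, for $\theta<\theta_c/2$, \cite[Theorem 1.1]{KV}.

The Airy process enters through the theorem of Aggarwal and Huang \cite{AH} on the ratios $\tau_k/\tau_{k-1}$. For $t=1$ and $\theta<\theta_c/2$, their theorem and \cite[Theorem 1.4]{KV} already imply Theorem \ref{T1}. The comparison in \cite{KV} needs a single path to have positive energy, and it determines $\log\lambda_k$ up to $o(N^{1/3})$. Theorem \ref{T2}(c) holds up to the critical point and determines $\log\lambda_k$ up to $o(1)$.

Theorems \ref{T2} and \ref{T3} answer the question in \cite[Section 2.2.4]{BCD} of whether the eigenvectors also change their behavior at the critical point. We know of no earlier result on these eigenvectors.

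Theorem \ref{T4} is the analogue of \cite[Conjecture 1.2]{KV} for matrix weights. It shows that the log-gamma polymer with $\theta=1/2$ governs the i.i.d.\ model for large $d$, whatever the entry law. The conjecture itself is the case $d=1$, and we do not prove it.

\subsection{Ideas in the proof}
The product $(\lambda_1\cdots\lambda_k)^{-1}$ is the norm of the matrix of $k\times k$ minors of $\mathsf Z$. We show that this matrix is asymptotically of rank one. There are two difficulties. Both sets of endpoints vary, which was already the main obstacle in \cite{BCD} for $k=1$. Also, minors with interior endpoints are signed sums.

To separate the two sets of endpoints, we cut the square along its middle antidiagonal. It is then enough to control each half uniformly over the points where the paths cross the cut. To remove the signs, we encode a space of solutions of the polymer recursion by its Wronskians, which are positive. Total positivity traps the increments of these Wronskians between those of two stationary models, and \eqref{Rec} recovers the solutions from the Wronskians.

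Trapping between stationary models is a standard device for one path; see \cite{GRSY}. The iteration of the Burke property in Definition \ref{DefModes} goes back to \cite{OY}, and it is related to the geometric RSK correspondence \cite{COSZ} and to the joint Busemann process of \cite{BFS}. For non-intersecting continuum polymers, a stationary measure of this form was proposed by Barraquand and Le Doussal \cite{BL}.

Theorem \ref{T4} rests on a different observation. If $\mathbf Kf$ is supported at one site, then $\|f\|^2$ obeys a polymer recursion with {\em positive} scalar weights. For Gaussian entries these weights are i.i.d.\ by rotation invariance, as in Newman's treatment of Gaussian matrix products \cite{New}. In general they are close to inverse-gamma variables. We prove this with the projection and sampling method of Tao and Vu \cite{TV}.

\subsection{Further questions}
For fixed $d\geq2$ and Gaussian entries, Proposition \ref{P3} reduces the fluctuations of $\log\boldsymbol\lambda$ to those of one explicit polymer, for which KPZ universality is open. Our reduction follows one source at a time, so it says nothing about the higher eigenvalues of the block model. We expect the Airy point process there as well.

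Proposition \ref{P2} places the corner mode at distance $\kappa^{-2}$ from the corner. Comparing this with the transversal scale $N^{2/3}$ suggests that Theorem \ref{T1} gives way to a different limit when $\kappa$ is of order $N^{-1/3}$. We have not proved this.

\subsubsection*{Outline of the paper}
Section \ref{S2} states three further results. Section \ref{S3} collects the cited results and the algebra of Wronskians. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} with Proposition \ref{P3} in Section \ref{S6}. Section \ref{S7} contains the remaining proofs.

\section{Applications}\label{S2}

\subsection{The law of the corner modes}
Numerical work predicts KPZ fluctuations for the logarithm of conductances and wave functions in two-dimensional Anderson insulators \cite{SOP,MGL}. For the limiting ground state $\varphi_1$ such fluctuations can be proved. The {\em stationary log-gamma polymer} \cite{Sep} has independent inverse-gamma weights, of shape $\theta/2$ on the two axes and of shape $\theta$ in the bulk, and weight $1$ at the origin. Let $Z^{\rm stat}(x)$ be its partition function from $0$ to $x$.

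\begin{proposition}\label{P1}
Let $t>t_c$. The field $x\mapsto\varphi_1(0)/\varphi_1(x)$ has the law of $x\mapsto t^{|x|}Z^{\rm stat}(x)$. In particular, the variance of $\log(\varphi_1(n,n)/\varphi_1(0))$ is of order $n^{2/3}$. Moreover, the variables $I_i(m,0)$ and $J_i(0,m)$, for $i\geq1$ and $m\geq0$, are i.i.d.\ gamma of shape $\theta/2$.
\end{proposition}

By the last statement and \eqref{Rec}, the restriction of $g_j$ to the horizontal axis is a partition function of the strict-weak polymer \cite{CSS,OO} with $j$ rows.

\begin{proposition}\label{P2}
Fix $\theta$, let $B$ be a two-sided standard Brownian motion, and set
$$F(z)=\sqrt{\Psi'(\theta/2)}\,B(z_1-z_2)-z_1-z_2,\qquad z\in[0,\infty)^2 .$$
As $t\downarrow t_c$, the field $z\mapsto\kappa\log\varphi_1(\lfloor\kappa^{-2}z\rfloor)$ converges in law to $F-\max F$, uniformly on compact sets.
\end{proposition}

The maximum of $F$ is attained on one of the axes, away from the origin. So near the transition the ground state slides along an edge of the sample, to a distance of order $(t-t_c)^{-2}$.

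\subsection{Gaussian blocks of fixed size}

\begin{proposition}\label{P3}
Let $\xi$ be Gaussian and let $d=d(N)\geq2$ be arbitrary. Let $\widetilde Z$ be the corner-to-corner partition function in $\Lambda_N$ for i.i.d.\ weights distributed as a ratio $\chi_d^2/\chi_1^2$ of independent chi-squared variables. There is a coupling in which $|2\log\boldsymbol\lambda+\log\widetilde Z|\leq C\log(Nd)$ with probability tending to one, where $C$ is an absolute constant.
\end{proposition}

\section{Preliminary results}\label{S3}

\subsection{Summary of known results}
The first result is the time-zero marginal of the convergence of the log-gamma line ensemble to the parabolic Airy line ensemble, whose tightness was shown in \cite{DW}. For $k=1$ and the constant $\sigma_\theta$, see \cite[Theorem 1.2]{BCDA}.

\begin{proposition}[{\cite[Corollary 25.2]{AH}}]\label{Airy}
For all $\theta>0$ and $k\geq1$,
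$$\left(\frac{\log(\tau_j/\tau_{j-1})+2\gamma N}{\sigma_\theta N^{1/3}}\right)_{j=1}^k\Longrightarrow(\mathfrak a_j)_{j=1}^k .$$
\end{proposition}

\begin{proposition}[{\cite[Theorems 2.1 and 2.4]{Sep}}]\label{Var}
The variance of $\log Z^{\rm stat}(n,n)$ is of order $n^{2/3}$. Also, $\P(|\log\tau_1+2\gamma N|\geq bN^{1/3})\leq Cb^{-3/2}$ for all $b\geq1$ and all large $N$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 4.1]{GRSY}, \cite[Theorem 3.3]{Sep}}]\label{Buse}
Fix $\rho\in(0,\theta)$ and let $y_n\to\infty$ in the direction $(\Psi'(\theta-\rho),\Psi'(\rho))$. Almost surely, $h^\rho(x)=\lim_nZ(x;y_n)/Z(0;y_n)$ exists and is positive for all $x\in\Z^2_{\geq0}$. Define $I,J,\check\omega$ from $h^\rho$ by \eqref{IJ}. Then:
\begin{itemize}
\item along each row, the $I(x)$ are i.i.d.\ gamma of shape $\rho$;
\item along each column, the $J(x)$ are i.i.d.\ gamma of shape $\theta-\rho$;
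\item the $\check\omega_x$ are gamma of shape $\theta$, and all the variables $\check\omega_x$, $I(m,0)$, $J(0,m)$ are mutually independent.
\end{itemize}
\end{proposition}

Repeating Definition \ref{DefModes} with $h^\rho$ in every layer gives functions $h_i^\rho$ and $g_j^\rho$. Those of Definition \ref{DefModes} are the case $\rho=\theta/2$.

\begin{proposition}[{\cite{RV}, \cite[Theorem 1.4]{NV}}]\label{Deloc}
Let $a$ be a $d\times d$ matrix of i.i.d.\ copies of $\xi$. For large $d$, with probability at least $1-d^{-10}$, the matrix $a$ is invertible and a unit vector orthogonal to its first $d-1$ rows has all coordinates at most $d^{-1/2}\log d$ in absolute value.
\end{proposition}

We also use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{Pol}. Let $S$ be a sum of independent centered vectors $X_i\in\R^p$, let $\delta>0$, and put $B=p\delta^{-3}\sum\E\|X_i\|^3$. Then $S$ can be coupled with a centered Gaussian vector $S'$ of the same covariance so that
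\begin{equation}\label{Yur}
\P(\|S-S'\|>3\delta)\leq CB(1+|\log B|).
\end{equation}

\subsection{Harmonic functions and Wronskians}
This subsection is deterministic. Let $\T_L=\{x\in\Z^2_{\geq0}:|x|\leq L\}$, where $L\leq\infty$. A function $f$ on $\T_L$ is {\em $\omega$-harmonic} if $\omega_xf(x)=f(x+e_1)+f(x+e_2)$ for all $x\in\T_{L-1}$. The functions $h^\rho$ are of this kind. With $\bar Z(x;y)=\omega_yZ(x;y)$, iteration gives
\begin{equation}\label{Poisson}
f(x)=\sum_{|y|=n}\bar Z(x;y)f(y),\qquad |x|\leq n\leq L .
\end{equation}

\begin{lemma}\label{Darboux}
Let $h>0$ be $\omega$-harmonic on $\T_L$. Define $I,J,\check\omega$ by \eqref{IJ} and put $Df(x)=f(x+e_1)-I(x)f(x)$. Then $D$ maps the $\omega$-harmonic functions on $\T_L$ onto the $\check\omega$-harmonic functions on $\T_{L-1}$, with kernel $\R h$. For harmonic $f$,
\begin{equation}\label{Incr}
\frac fh(x+e_1)-\frac fh(x)=\frac{Df(x)}{h(x+e_1)},\qquad \frac fh(x+e_2)-\frac fh(x)=-\frac{Df(x)}{h(x+e_2)} .
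\end{equation}
\end{lemma}
\begin{proof}
The first identity is the definition of $D$. Since $I+J=\omega$, given the first identity the second is equivalent to the harmonicity of $f$ at $x$. Now put an arbitrary function $g$ in place of $Df$ in \eqref{Incr}. The prescribed increments add up to zero around the unit square with lower left corner $x$ exactly when $\check\omega_xg(x)=g(x+e_1)+g(x+e_2)$. This proves both that $Df$ is $\check\omega$-harmonic and that $D$ is onto.
\end{proof}

A {\em chain} on $\T_L$ is a sequence $h_1,\dots,h_k$ in which $h_i$ is positive and $\omega^{(i)}$-harmonic on $\T_{L-i+1}$ and $h_i(0)=1$. Here $\omega^{(1)}=\omega$, and $\omega^{(i+1)}$ comes from $h_i$ through \eqref{IJ}. Let $D_i$ be the operator attached to $h_i$. By Lemma \ref{Darboux}, the rules \eqref{Rec} define $\omega$-harmonic functions $g_1,\dots,g_k$ with $D_{j-1}\cdots D_1g_j=h_j$. We call them the {\em modes} of the chain. Note that $g_j$ vanishes at $0,e_1,\dots,(j-2)e_1$ and equals $1$ at $(j-1)e_1$.

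The Wronskian of $F_1,\dots,F_j$ is $W(F_1,\dots,F_j)(x)=\det[F_i(x+(l-1)e_1)]_{i,l=1}^j$. We order the points of a level by their first coordinate and denote this order by $\prec$.

\begin{lemma}\label{Chain}
The modes of a chain have the following properties.
\begin{enumerate}
\item[(a)] $W(g_1,\dots,g_j)=h_1\cdots h_j$.
\item[(b)] If $y^1\prec\dots\prec y^j$ lie on one level, then $\det[g_i(y^l)]_{i,l=1}^j>0$.
\item[(c)] Suppose that $\ell$ is linear and $|\log h_i(x)-\ell(x)|\leq\eps|x|+C$ for all $i$ and all $x\in\T_{L-k}$. Then $|g_j(x)|\leq C'(1+|x|)^ke^{\ell(x)+2k\eps|x|}$ on $\T_{L-k}$, where $C'$ depends only on $k$, $\ell$ and $C$.
\end{enumerate}
Conversely, let $F_1,\dots,F_k$ be $\omega$-harmonic with all $W_j=W(F_1,\dots,F_j)$ positive. Then the ratios $W_j/W_{j-1}$, normalized at $0$, form a chain, and its modes satisfy
\begin{equation}\label{Slater}
\det[F_i(x^l)]_{i,l=1}^k=W_k(0)\det[g_i(x^l)]_{i,l=1}^k\quad\text{for all }x^1,\dots,x^k .
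\end{equation}
\end{lemma}
\begin{proof}
The quantity $D_{j-1}\cdots D_1f(x)$ equals $f(x+(j-1)e_1)$ plus a combination of the values $f(x+le_1)$ with $l<j-1$. On harmonic functions, the kernel of this operator is spanned by $g_1,\dots,g_{j-1}$. A column operation therefore gives
$$W(g_1,\dots,g_{j-1},f)=W(g_1,\dots,g_{j-1})\cdot D_{j-1}\cdots D_1f .$$
Taking $f=g_j$ proves (a).

For the converse, suppose that $h_1,\dots,h_{j-1}$ have been constructed and that their modes span the same space as $F_1,\dots,F_{j-1}$. The last display gives $D_{j-1}\cdots D_1F_j=W_j/W_{j-1}$. This function is positive and $\omega^{(j)}$-harmonic, so it extends the chain, and $g_j$ is a nonzero multiple of $F_j$ plus a combination of the earlier modes. The two sides of \eqref{Slater} are thus proportional, and they agree at $x^l=(l-1)e_1$.

For (b), subtracting the two identities in \eqref{Incr} gives
$$\frac{g_i}{h_1}(z+e_1)-\frac{g_i}{h_1}(z+e_2)=\left(\frac1{h_1(z+e_1)}+\frac1{h_1(z+e_2)}\right)D_1g_i(z).$$
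The first row of the matrix $[g_i(y^l)/h_1(y^l)]$ consists of ones. Subtract consecutive columns and expand. The determinant becomes a combination, with positive coefficients, of the determinants $\det[D_1g_{i+1}(z^l)]_{i,l=1}^{j-1}$ with $z^1\prec\dots\prec z^{j-1}$ on the preceding level. The functions $D_1g_2,\dots,D_1g_j$ are the modes of the chain $h_2,\dots,h_j$, so (b) follows by induction.

For (c), sum \eqref{Incr} along an up-right path from $0$ to $x$. For $i<j$ this writes $g_j^{(i)}(x)$ as a sum of $|x|$ terms $\pm h_i(x)g_j^{(i+1)}(z)/h_i(z')$, where $z\to z'$ is a step of the path. Downward induction on $i$ gives
$$|g_j^{(i)}(x)|\leq C'(1+|x|)^{j-i}e^{\ell(x)+(2(j-i)+1)\eps|x|}. \qedhere$$
\end{proof}

For a tuple $\by=(y^1\prec\dots\prec y^j)$ on level $n$, let $W^{\by}=W(\bar Z(\cdot;y^1),\dots,\bar Z(\cdot;y^j))$.

\begin{lemma}\label{Mono}
We have $W^{\by}\geq0$. If $\bm$ and $\by$ are $j$-tuples on level $n$ with $m^j\prec y^1$, and $|x|\leq n-j$, then
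$$W^{\bm}(x+e_1)W^{\by}(x)\leq W^{\bm}(x)W^{\by}(x+e_1),\qquad W^{\bm}(x+e_2)W^{\by}(x)\geq W^{\bm}(x)W^{\by}(x+e_2).$$
\end{lemma}
\begin{proof}
Consider the matrix $M=[\bar Z(z;y)]$, with rows $z=x,x+e_1,\dots,x+je_1$ and with columns indexed by level $n$. By the Lindstr\"om--Gessel--Viennot lemma, all its minors are nonnegative. Write $M'_U$ and $M''_U$ for the minors on the column set $U$ that use the first $j$ rows and the last $j$ rows respectively. For $|U|=j-1$ and columns $p\prec q$ outside $U$, the Desnanot--Jacobi identity expresses
$$M'_{U\cup p}M''_{U\cup q}-M''_{U\cup p}M'_{U\cup q}$$
as a product of two minors. If all minors are positive, then $M''_U/M'_U$ increases whenever one column is moved to the right, so $M''_{\bm}M'_{\by}\leq M'_{\bm}M''_{\by}$. Totally nonnegative matrices are limits of totally positive ones (see \cite{Pin}), so this inequality holds for $M$. It is the first claim.

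For harmonic $f$, the value $f(x+le_2)$ is $(-1)^lf(x+le_1)$ plus a combination of the $f(x+l'e_1)$ with $l'<l$. Hence $W(F_1,\dots,F_j)(x)=\det[F_i(x+(j-l)e_2)]$. The argument above, with rows $x+je_2,\dots,x+e_2,x$, gives the second claim.
\end{proof}

\subsection{Bounds on point-to-point free energies}
Let $\ell_\rho(x)=x_1\Psi(\rho)+x_2\Psi(\theta-\rho)$, so that $\ell_{\theta/2}(x)=\gamma|x|$. A point $y$ of level $n$ is {\em $\delta$-central} if $|y_1-y_2|\leq\delta n$. A tuple is $\delta$-central if all its points are.

\begin{lemma}\label{LLN}
Fix $\rho\in(0,\theta)$ and $\delta>0$. Almost surely the following hold.
\begin{enumerate}
\item[(a)] $\log h_j^\rho(x)=\ell_\rho(x)+o(|x|)$ and $|g_j^\rho(x)|\leq e^{\ell_\rho(x)+o(|x|)}$ for every $j$.
\item[(b)] $\bar Z(x;y)\leq e^{-\ell_\rho(y-x)+o(n)}$, uniformly in $x,y\in\T_{2n}$.
\item[(c)] For some $c=c(\theta,\delta)>0$ and all large $n$, we have $\bar Z(x;y)\leq e^{-\gamma(n-|x|)-cn}$ whenever $x\in\T_{\delta n/2}$ and $y$ is a point of level $n$ that is not $\delta$-central.
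\end{enumerate}
\end{lemma}
\begin{proof}
Going first along a row and then along a column writes $\log h_j^\rho(x)$ as two sums of i.i.d.\ log-gamma variables, with total mean $\ell_\rho(x)$. A deviation of $\eps|x|$ has probability at most $Ce^{-c|x|}$. The Borel--Cantelli lemma and Lemma \ref{Chain}(c) give (a).

By \eqref{Poisson} we have $\bar Z(x;y)\leq h^\rho(x)/h^\rho(y)$, which gives (b).

In (c), the vector $z=y-x$ satisfies $|z_1-z_2|\geq\delta n/2$. Also
$$\ell_{\theta/2+s}(z)=\gamma|z|+s\Psi'(\theta/2)(z_1-z_2)+O(s^2n).$$
Apply (b) with $\rho=\theta/2+s$, where $s$ is small, fixed, and of the sign of $z_1-z_2$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}
Throughout this section $t>t_c$ and $k$ is fixed.

\subsection{A rank-one approximation}
Let $\bs=(0,e_1,\dots,(k-1)e_1)$. For $k$-tuples $\bx,\by$ of points of $\Lambda_N$ set
$$\mathsf M(\bx,\by)=\frac{\det[\mathsf Z(x^l,(y^{i})^*)]_{l,i=1}^k}{\det[\mathsf Z(s^l,(s^{i})^*)]_{l,i=1}^k},\qquad \Phi(\bx)=\det[\mathsf g_i(x^l)]_{i,l=1}^k .$$
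By the Lindstr\"om--Gessel--Viennot lemma, the denominator has absolute value
$$\mathsf T_k=t^{k(2N-k-1)}\tau_k .$$
We have $\Phi(\bs)=1$. As an element of $\bigwedge^k\ell^2$, the vector $\Phi$ equals $r_1\cdots r_k\,\varphi_1\wedge\dots\wedge\varphi_k$. The following estimate is proved in Section \ref{S43}.

\begin{proposition}\label{Main}
For each $\eps>0$ there is a tight sequence $C_N$ such that, for all $\bx$ and $\by$,
\begin{equation}\label{MainBd}
|\mathsf M(\bx,\by)|\leq C_N\prod_{l=1}^ke^{-(\kappa-\eps)(|x^l|+|y^l|)} .
\end{equation}
For fixed $\bx$ and $\by$, we have $\mathsf M(\bx,\by)-\Phi(\bx)\Phi^*(\by)\to0$ in probability.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}]
Regard $\mathsf M$ as an operator on $\bigwedge^k\ell^2(\Z^2_{\geq0})$, extended by zero outside $\Lambda_N$. By Proposition \ref{Main} with $\eps<\kappa$, it satisfies $\|\mathsf M-\Phi\otimes\Phi^*\|_{\HS}\to0$ in probability. The norms of $\Phi$ and $\Phi^*$ are at least $1$, and their laws do not depend on $N$.

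We have $\mathsf Z=\sum_j\lambda_j^{-1}u_jv_j^T$. So the largest singular value of $\mathsf M$ is $(\mathsf T_k\lambda_1\cdots\lambda_k)^{-1}$. Its singular vectors are $u_1\wedge\dots\wedge u_k$ and the reflection of $v_1\wedge\dots\wedge v_k$. Comparing norms,
$$\mathsf T_k\prod_{j=1}^k\lambda_jr_jr_j^*\to1\quad\text{in probability}.$$
Dividing by the same statement for $k-1$ gives (c), because $\mathsf T_k/\mathsf T_{k-1}=t^{2N-2k}\tau_k/\tau_{k-1}$.

Since $\mathsf M$ is close to an operator of rank one, its top singular vectors are close to those of that operator. Thus
$$|\langle u_1\wedge\dots\wedge u_k,\varphi_1\wedge\dots\wedge\varphi_k\rangle|\to1\quad\text{in probability}.$$
The left side is the product of the cosines of the principal angles between the two spans. Hence $\sum_{j\leq k}u_ju_j^T-\sum_{j\leq k}\varphi_j\varphi_j^T\to0$ in norm. Subtracting the statement for $k-1$ proves (a) for $u_k$. The proof for $v_k$ is the same.

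Finally, $\|\mathsf M\|\geq\mathsf M(\bs,\bs)=1$. The singular vector equation and \eqref{MainBd} therefore bound $|u_1\wedge\dots\wedge u_k(\bx)|$ by a tight constant times $\prod_le^{-(\kappa-\eps)|x^l|}$. The sum of the squares of these entries, over all $k$-element sets $\bx$ that contain $x$, equals $\sum_{j\leq k}u_j(x)^2$. This and the same bound for $v_k$ prove (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2}(c), the difference between $-\log\lambda_j-2\kappa N$ and $\log(\tau_j/\tau_{j-1})+2\gamma N$ is tight. Apply Proposition \ref{Airy}.
\end{proof}

\subsection{Comparison with stationary chains}
Let $\delta<1/10$, let $n$ be large, and let $\bm$ be a $\delta$-central $k$-tuple on level $n$. For $j\leq k$ write $W_j^{\bm}=W^{(m^1,\dots,m^j)}$. These functions are positive on $\T_{2\delta n}$, because disjoint paths with the required endpoints exist. By Lemma \ref{Chain}, the functions $\bar Z(\cdot;m^i)$ then define a chain on $\T_{\lfloor\delta n\rfloor+k}$. Denote its modes by $g_j^{\bm}$.

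\begin{lemma}\label{Sandwich}
For each $\eps>0$ there are $\delta>0$ and an almost surely finite $C$ such that, almost surely for all large $n$,
\begin{equation}\label{SandBd}
|g_j^{\bm}(x)|\leq Ce^{(\gamma+\eps)|x|}\qquad\text{for all $j\leq k$, $x\in\T_{\delta n}$ and $\delta$-central $\bm$}.
\end{equation}
Moreover, for fixed $j$ and $x$, almost surely
\begin{equation}\label{SandLim}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \max_{\bm\ \delta\text{-central}}|g_j^{\bm}(x)-g_j(x)|=0 .
\end{equation}
\end{lemma}
\begin{proof}
The proof has three steps. Fix $\eta\in(0,\theta/2)$ and put
$$\rho_\pm=\theta/2\pm\eta,\qquad \alpha=\Psi(\rho_+)-\gamma,\qquad \beta=\gamma-\Psi(\rho_-).$$
Since $\Psi$ is increasing and strictly concave, $0<\alpha<\beta$. Take $\delta\leq(\beta-\alpha)/(12\beta)$.

\step1 We locate the endpoints that contribute to a stationary Wronskian. Let $W_j^\rho=h_1^\rho\cdots h_j^\rho$. Lemma \ref{Chain}(a), formula \eqref{Poisson} and the Cauchy--Binet formula give
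\begin{equation}\label{Mix}
W_j^\rho(x)=\sum_{\by}c^\rho(\by)W^{\by}(x),\qquad c^\rho(\by)=\det[g_i^\rho(y^l)] ,
\end{equation}
where the sum is over ordered $j$-tuples on level $n$. The coefficients are positive by Lemma \ref{Chain}(b).

Expand both determinants. Each term of \eqref{Mix} is then at most $(j!)^2$ times a product of $j$ factors, the $l$-th of which has the form $|g_i^\rho(y^l)|\,\bar Z(x+l'e_1;y^l)$. By Lemma \ref{LLN}(a) and (b), every factor is at most $e^{\ell_\rho(x)+o(n)}$, while $W_j^\rho(x)=e^{j\ell_\rho(x)+o(n)}$.

Now let $\rho=\rho_+$ and $|x|\leq2\delta n$. Suppose that the first coordinate of $y^1$ is at most $(1+\delta)n/2$, and put $z=y^1-x$. Using Lemma \ref{LLN}(b) with parameter $\theta/2$ improves the exponent of the first factor by
$$\ell_{\rho_+}(z)-\gamma|z|=\alpha z_1-\beta z_2\leq-\frac{(\beta-\alpha)n}2+3\beta\delta n\leq-\frac{(\beta-\alpha)n}4 .$$
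There are polynomially many terms. So, up to a fraction $e^{-cn}$ of its value, the sum \eqref{Mix} for $\rho_+$ comes from tuples that lie to the right of every $\delta$-central point. With the two coordinates exchanged, the same computation shows that the sum for $\rho_-$ comes from tuples to the left of every $\delta$-central point.

\step2 We trap the increments. For a positive function $W$ write $\nabla_iW(x)=\log W(x+e_i)-\log W(x)$. Multiply the inequalities of Lemma \ref{Mono} by $c^{\rho_\pm}(\by)$ and sum over the tuples singled out in Step 1. For large $n$, all $j\leq k$, all $\delta$-central $\bm$ and all $|x|\leq2\delta n-1$, we obtain
\begin{equation}\label{Trap}
\begin{split}
\nabla_1W_j^{\rho_-}(x)-1/n&\leq\nabla_1W_j^{\bm}(x)\leq\nabla_1W_j^{\rho_+}(x)+1/n,\\
\nabla_2W_j^{\rho_+}(x)-1/n&\leq\nabla_2W_j^{\bm}(x)\leq\nabla_2W_j^{\rho_-}(x)+1/n .
\end{split}
\end{equation}
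Sum these bounds from $0$ to $x$, first along a row and then along a column. The outer sums telescope, so Lemma \ref{LLN}(a) gives
$$\left|\log\frac{W_j^{\bm}(x)}{W_j^{\bm}(0)}-j\gamma|x|\right|\leq2j\beta|x|+C,$$
where $C$ is finite and does not depend on $n$ or $\bm$. The chain of $\bm$ therefore satisfies the hypothesis of Lemma \ref{Chain}(c), with $\ell(x)=\gamma|x|$ and with $4k\beta$ in place of $\eps$. Since $\beta\to0$ as $\eta\to0$, this proves \eqref{SandBd}.

\step3 We identify the limit. Fix $x$ and take $\rho=\theta/2$ in \eqref{Mix}. By Lemma \ref{LLN}(c) and the bounds of Step 1, the tuples that are not $\delta$-central contribute $o(1)$ as $n\to\infty$. Each ratio $W_j^{\theta/2}(x+e_i)/W_j^{\theta/2}(x)$ is thus a limit of averages of the ratios for $\delta$-central tuples. So $\nabla_iW_j^{\theta/2}(x)$ also lies between the two stationary increments in \eqref{Trap}. Consequently,
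$$\limsup_{n\to\infty}\max_{\bm}\big|\nabla_iW_j^{\bm}(x)-\nabla_iW_j^{\theta/2}(x)\big|\leq\big|\nabla_iW_j^{\rho_+}(x)-\nabla_iW_j^{\rho_-}(x)\big| .$$
The difference on the right has a fixed sign, so by Proposition \ref{Buse} its absolute value has mean $j(\alpha+\beta)$. This tends to $0$ with $\eta$. The left side is monotone in $\delta$, so it tends to $0$ almost surely as $\delta\to0$.

The ratios $I_i,J_i$ of the chain of $\bm$ therefore converge, in the same sense, to those of Definition \ref{DefModes}. By \eqref{Rec}, the value $g_j^{\bm}(x)$ is a fixed polynomial in finitely many of these ratios. This proves \eqref{SandLim}.
\end{proof}

\subsection{Proof of Proposition \ref{Main}}\label{S43}
Let $n=N-1$. The reflected environment has the law of $\omega$, so Lemmas \ref{LLN} and \ref{Sandwich} apply to it, with tight constants and with probability tending to one. All bounds below are meant in this sense. We also use two facts:
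$$\max_{x\in\Lambda_N}\omega_x^{-1}\leq e^{o(N)},\qquad \mathsf T_k\geq e^{2k\kappa N-o(N)} .$$
The first is a union bound and the second follows from Proposition \ref{Airy}. Fix $\eps$, and let $\delta$ be at most the value given by Lemma \ref{Sandwich}.

\step1 Here we treat endpoints far from the corners. By \eqref{Inverse} and Lemma \ref{LLN}(b), we have $\mathsf Z(x,y^*)\leq e^{\kappa(2N-|x|-|y|)+o(N)}$ for all $x,y\in\Lambda_N$. Hence
$$|\mathsf M(\bx,\by)|\leq e^{o(N)}\prod_le^{-\kappa(|x^l|+|y^l|)} .$$
This implies \eqref{MainBd} if some $|x^l|$ or $|y^l|$ exceeds $\delta n/2$.

\step2 Now let all $|x^l|$ and $|y^l|$ be at most $\delta n/2$. Splitting a path at level $n$ gives
$$Z(x;y^*)=\sum_{|m|=n}\bar Z(x;m)\,\omega_m^{-1}\,\bar Z^*(y;m^*).$$
By the Cauchy--Binet formula,
\begin{equation}\label{Cut}
\det[Z(x^l;(y^i)^*)]=\sum_{\bm}\det[\bar Z(x^l;m^i)]\ \det[\bar Z^*(y^l;(m^i)^*)]\prod_{i=1}^k\omega_{m^i}^{-1}.
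\end{equation}
For $\bx=\by=\bs$ all terms have the same sign. Let $p(\bm)$ be the fraction of that sum contributed by $\bm$, so that $p$ is a probability distribution.

If $\bm$ is not $\delta$-central, then every product in the expansion of the first determinant contains a factor to which Lemma \ref{LLN}(c) applies. Bound all other factors as in Step 1. The tuples that are not $\delta$-central then contribute at most
$$e^{-cN}\prod_le^{-\kappa(|x^l|+|y^l|)}$$
to $\mathsf M(\bx,\by)$, for some $c>0$. In particular, their total $p$-mass tends to zero.

For $\delta$-central $\bm$, apply \eqref{Slater} to both determinants in \eqref{Cut}. Put $\Phi^{\bm}(\bx)=\det[t^{i-1-|x^l|}g_i^{\bm}(x^l)]$. Define $\Phi^{*,\bm}$ in the same way from the reflected environment and the reflected tuple. Then
$$\mathsf M(\bx,\by)=\sum_{\bm\ \delta\text{-central}}p(\bm)\,\Phi^{\bm}(\bx)\,\Phi^{*,\bm}(\by)+O\Big(e^{-cN}\prod_le^{-\kappa(|x^l|+|y^l|)}\Big).$$
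Now \eqref{SandBd} gives \eqref{MainBd}. For fixed $\bx$ and $\by$, let $N\to\infty$ and then $\delta\to0$. By \eqref{SandLim}, this gives the second claim. \qed

\begin{remark}
It is enough to know Proposition \ref{Airy} along even $N$. Indeed, Proposition \ref{Main} with $\bx=\bs$ and $\by=\bs+(1,1)$, together with Lemma \ref{Chain}(a), then shows that $\log\tau_k(N)-\log\tau_k(N-1)$ is tight along even $N$.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S5}
For $t>t_c$, the functions $\mathsf g_j$ are linearly independent solutions of \eqref{Zero}, and they are square summable by Lemma \ref{LLN}(a). From now on let $t\leq t_c$.

\step1 Define
$$\mathcal Z_n(x)=t_c^{\,n}\sum_{|y|=|x|+n}\bar Z(x;y),\qquad \mathcal Z_n=\mathcal Z_n(0).$$
We show that $\liminf_n\mathcal Z_n=0$ almost surely.

We have $\mathcal Z_{n+m}=\sum_{|y|=n}t_c^{\,n}\bar Z(0;y)\mathcal Z_m(y)$. The variables $\bar Z(0;y)$ use only the levels below $n$, and the variables $\mathcal Z_m(y)$ use only the others. By Jensen's inequality, $\E\log\mathcal Z_n$ is superadditive. On the other hand, $\mathcal Z_n\leq\sum_{|y|=n}e^{\gamma n}/h_1(y)$. The tail bound in the proof of Lemma \ref{LLN} gives $\E\log\mathcal Z_n\leq o(n)$. Superadditivity then forces $\E\log\mathcal Z_n\leq0$ for all $n$.

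Let $Y_N=N^{-1/3}\log\mathcal Z_{2N-2}$. Keeping only the diagonal endpoint gives
$$Y_N\geq N^{-1/3}\big(\log\tau_1+\gamma(2N-2)+\log\omega_{0^*}\big).$$
By Propositions \ref{Airy} and \ref{Var}, the right side is uniformly integrable and converges in law to $\sigma_\theta\mathfrak a_1$. So the negative parts $Y_N^-$ are uniformly integrable, and $\E Y_N^-\geq\E Y_N^+\geq c>0$ for large $N$. It follows that $\P(Y_N\leq-c/2)$ is bounded away from zero. Hence $\liminf_n\mathcal Z_n=0$ with positive probability. Changing finitely many weights changes every $\mathcal Z_n$ by a bounded factor, so this is a tail event and has probability one.

\step2 By translation invariance, almost surely $\liminf_n\mathcal Z_n(x)=0$ for every $x$. If $u$ is a bounded solution of \eqref{Zero}, then \eqref{Poisson}, applied to $t^{|x|}u(x)$, gives $|u(x)|\leq\mathcal Z_n(x)\|u\|_\infty$. So $u=0$.

For each $\eps>0$ there are almost surely $k$ sites of the quadrant on a common level with $\omega_x<\eps$. Once they lie in $\Lambda_N$, the corresponding submatrix of $\mathsf Z$ is diagonal with entries above $1/\eps$, and so $\lambda_k\leq\eps$. Thus $\lambda_k\to0$ almost surely. Since $K_N^Tu_k=\lambda_kv_k$, every pointwise subsequential limit of $u_k$ is a bounded solution of \eqref{Zero}, and therefore vanishes. \qed

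\section{Proofs of Theorem \ref{T4} and Proposition \ref{P3}}\label{S6}
In this section $\|\cdot\|$ is the Euclidean norm or the operator norm.

\subsection{One step of the recursion}
Let $a$ be a $d\times d$ standard Gaussian matrix and $v$ an independent standard Gaussian vector. By rotation invariance, $\|v\|^2$ and $\|a^{-1}v\|^2/\|v\|^2$ are independent. The second has the law of the squared norm of a column of $a^{-1}$, which is the inverse squared distance from one row of $a$ to the span of the others. Hence
\begin{equation}\label{Exact}
\|a^{-1}v\|^2\overset{d}{=}\chi_d^2/\chi_1^2 ,
\end{equation}
with independent numerator and denominator. Note that $w=2/\chi_1^2$ is inverse-gamma of shape $1/2$. The next lemma extends \eqref{Exact} approximately to general entries.

\begin{lemma}\label{OneStep}
Let $a$ be a $d\times d$ matrix of i.i.d.\ copies of $\xi$. Let $v$ be independent of $a$, with independent centered entries of variance $1$ and subgaussian norm at most $C_0$. There are $c,d_0>0$, depending only on $C_0$ and the law of $\xi$, with the following property. For $d\geq d_0$, one can couple $(a,v)$ with an inverse-gamma variable $w$ of shape $1/2$ so that, with probability at least $1-d^{-c}$, the matrix $a$ is invertible and
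$$\big|\log\|a^{-1}v\|^2-\log(dw/2)\big|\leq d^{-c}.$$
\end{lemma}
\begin{proof}
Put $k=\lfloor d^{1/100}\rfloor$. Call an event {\em likely} if it fails with probability at most $d^{-c}$ for some $c>0$. Let $z=a^{-1}v$, and let $R_i$ be the $i$-th row of $a^{-1}$.

\step1 We show that $k$ coordinates determine the norm of $z$. Each row of $a^{-1}$ is orthogonal to $d-1$ columns of $a$, and each column of $a^{-1}$ is orthogonal to $d-1$ rows of $a$. By Proposition \ref{Deloc}, it is likely that for all $i,j$,
\begin{equation}\label{Flat}
(a^{-1})_{ij}^2\leq\frac{\log^2d}{d}\min\Big(\|R_i\|^2,\ \sum_l(a^{-1})_{lj}^2\Big).
\end{equation}
Summing the second bound over $j$ shows that $Q:=\max_i\|R_i\|^2$ is at most $d^{-1}\log^2d\sum_l\|R_l\|^2$.

Next, $1/\|R_i\|$ is the absolute inner product of the $i$-th column of $a$ with the unit normal to the other columns. Proposition \ref{Deloc} and the Berry--Esseen theorem give $\P(\|R_i\|\geq k^{1/10})\leq Ck^{-1/10}$. By Markov's inequality, it is likely that at most a fraction $k^{-1/20}$ of the rows are this large. In that case
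$$Q\leq\log^2d\,\big(k^{1/5}+k^{-1/20}Q\big),\qquad\text{so}\qquad Q\leq2k^{1/5}\log^2d .$$
Since $z_i=\langle R_i,v\rangle$ and $v$ is subgaussian, it is likely that $\max_iz_i^2\leq k^{1/4}$.

Permuting the columns of $a$ shows that the coordinates of $z$ are exchangeable. By Chebyshev's inequality for sampling without replacement, it is likely that
\begin{equation}\label{Sample}
\Big|\frac1k\sum_{i\leq k}z_i^2-\frac1d\|z\|^2\Big|\leq k^{-1/8}.
\end{equation}

\step2 We find the law of these $k$ coordinates. Let $P$ be a $k\times d$ matrix whose rows are orthonormal and orthogonal to the last $d-k$ columns of $a$. Choose it as a function of those columns. Then $Pa=(\hat a,0)$ with $\hat a$ of size $k\times k$, and
$$\hat a\,(z_1,\dots,z_k)^T=Pv,\qquad P=\hat aR,$$
where $R$ consists of the first $k$ rows of $a^{-1}$. Since $\E\|\hat a\|_{\HS}^2=k^2$, it is likely that $\|\hat a\|\leq k^{3/2}$. With \eqref{Flat} and the bound on $Q$, it is then likely that every column of $P$ has norm at most $k^3d^{-1/2}$.

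Condition on such a $P$. The $k\times(k+1)$ matrix $(\hat a,Pv)$ has identity covariance. It is a sum of independent centered terms whose third moments add up to at most $Ck^5d^{-1/2}$. Apply \eqref{Yur} with $\delta=d^{-1/10}$. This gives a standard Gaussian matrix $(G,g)$ that is likely to lie within $3d^{-1/10}$ of $(\hat a,Pv)$. For the remaining $P$, take $(G,g)$ independent of everything.

It is likely that $\|g\|\leq k$ and $\|G^{-1}\|\leq k^3$, because the squared columns of $G^{-1}$ have law $1/\chi_1^2$. Then $(z_1,\dots,z_k)^T=G^{-1}g+O(k^7d^{-1/10})$. By \eqref{Exact}, $\|G^{-1}g\|^2=\chi_k^2/\chi_1^2$. It is also likely that $|\chi_k^2/k-1|\leq k^{-1/4}$ and $\chi_1^2\leq\log^2d$. Combining this with \eqref{Sample} gives $\|z\|^2/d=(1+O(k^{-1/10}))/\chi_1^2$. Take $w=2/\chi_1^2$.
\end{proof}

\subsection{Reduction to a scalar polymer}
We treat two cases together. In the {\em Gaussian case}, $\xi$ is Gaussian and $d\geq2$. In the {\em general case}, $d\geq N^C$, where $C$ is so large that $N^2d^{-c}\leq N^{-5}$ for the constant $c$ of Lemma \ref{OneStep}. Let $\mathbf G(y,x)$ denote the $d\times d$ blocks of $\mathbf K^{-1}$.

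\step1 We remove the signs. Fix a source $x$ and an independent standard Gaussian vector $g$, and put $f(y)=\mathbf G(y,x)g$. Then $f(x)=a_x^{-1}g$, and for the other sites $y\geq x$,
$$f(y)=-a_y^{-1}\big(b_yf(y-e_1)+c_yf(y-e_2)\big).$$
Define
$$V_y=\frac{b_yf(y-e_1)+c_yf(y-e_2)}{(\|f(y-e_1)\|^2+\|f(y-e_2)\|^2)^{1/2}},\qquad V_x=g,\qquad \tilde w_y=\|a_y^{-1}V_y\|^2 .$$
Then $\|f(y)\|^2=\tilde w_y(\|f(y-e_1)\|^2+\|f(y-e_2)\|^2)$ for $y\neq x$. Thus $\|f(y)\|^2$ is the partition function $\widetilde Z(x;y)$ for the positive weights $\tilde w$.

Reveal the sites one at a time, in order of level. Given the past, $V_y$ is independent of $a_y$. Its entries are independent and centered, with variance $1$ and bounded subgaussian norm. In the Gaussian case, \eqref{Exact} shows that the $\tilde w_y$ are i.i.d.\ with law $\chi^2_d/\chi_1^2$.

In the general case, apply Lemma \ref{OneStep} at each site, conditionally on the past, and stop using it at the first failure. This produces i.i.d.\ inverse-gamma variables $w_y$ of shape $1/2$ such that, with probability $1-O(N^{-5})$,
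\begin{equation}\label{Close}
|\log\tilde w_y-\log(dw_y/2)|\leq d^{-c}\quad\text{for all }y\geq x\text{ in }\Lambda_N .
\end{equation}

\step2 We move the endpoints to the corners. Let $x\leq y$ and fix an up-right path from $y$ to $0^*$. Then $\widetilde Z(x;0^*)$ is at least $\widetilde Z(x;y)$ times the product of the weights along this path, with $y$ excluded.

This product is at least $N^{-C}$ with probability $1-O(N^{-5})$. In the general case, this holds because by \eqref{Close} all weights exceed $1$ with that probability. In the Gaussian case, $\E\log(\chi_2^2/\chi_1^2)>0$. So there is an $s>0$ with $\E\tilde w^{-s}\leq1$ for $d=2$, and by monotonicity for all $d\geq2$. Markov's inequality gives the claim.

For any nonzero matrix $M$ we have
$$\P(\|Mg\|\leq s\|M\|_{\HS})\leq Cs,\qquad \P(\|Mg\|\geq s^{-1}\|M\|_{\HS})\leq s^2 .$$
The first bound follows from $\E\exp(-\|Mg\|^2/(s^2\|M\|_{\HS}^2))\leq(1+2s^{-2})^{-1/2}$, and the second is Markov's inequality. Take $s=N^{-5}$ and a union bound over the pairs $(x,y)$. With probability $1-O(1/N)$,
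$$\|\mathbf G(y,x)\|_{\HS}\leq N^C\|\mathbf G(0^*,x)\|_{\HS}\qquad\text{for all }x,y .$$

Transposing $\mathbf K$ and reflecting the square preserves its law. So the same argument bounds $\|\mathbf G(0^*,x)\|_{\HS}$ by $N^C\|\mathbf G(0^*,0)\|_{\HS}$ for all $x$. Since $\boldsymbol\lambda^{-1}=\|\mathbf K^{-1}\|$, we obtain, after increasing $C$,
$$d^{-1/2}\|\mathbf G(0^*,0)\|_{\HS}\leq\boldsymbol\lambda^{-1}\leq N^{C}\|\mathbf G(0^*,0)\|_{\HS} .$$
Hence, with probability tending to one,
\begin{equation}\label{Reduce}
-2\log\boldsymbol\lambda=\log\widetilde Z(0;0^*)+O(\log(Nd)).
\end{equation}
In the Gaussian case this is Proposition \ref{P3}.

\step3 We compare with the log-gamma polymer. Let $Z_w$ be the corner-to-corner partition function for the weights $w_y$. By Proposition \ref{Airy} with $\theta=1/2$ and by \eqref{Reduce}, it suffices to show that
$$\mathcal E:=\log\widetilde Z(0;0^*)-(2N-1)\log(d/2)-\log Z_w$$
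is $o(N^{1/3})$ in probability. In the general case, \eqref{Close} gives $|\mathcal E|\leq2Nd^{-c}\to0$.

In the Gaussian case, write $\tilde w_y=(d/2)w_y\zeta_y$, where the $\zeta_y\overset d=\chi_d^2/d$ are i.i.d.\ and independent of $w$. Since $\E\zeta_y=1$, we have $\E e^{\mathcal E}=1$, so $\mathcal E\leq\log N$ with probability tending to one.

For the lower bound, let $\mu_y$ be the probability that the polymer with weights $w$ visits $y$. Jensen's inequality gives $\mathcal E\geq\sum_y\mu_y\log\zeta_y$. The mean and the variance of $\log\zeta_y$ are $O(1/d)$, and $\sum_y\mu_y^2\leq\sum_y\mu_y=2N-1$. Given $w$, the lower bound therefore has mean and variance $O(N/d)$, which is $o(N^{1/3})$ when $d/N^{2/3}\to\infty$. This proves Theorem \ref{T4}. \qed

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{S7}

\subsection{Proof of Proposition \ref{P1}}
We have $\varphi_1(x)/\varphi_1(0)=t^{-|x|}h_1(x)$. The definition \eqref{IJ} of the dual weights can be rewritten as
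$$\frac1{h_1(x+e_1+e_2)}=\frac1{\omega^{(2)}_x}\left(\frac1{h_1(x+e_1)}+\frac1{h_1(x+e_2)}\right).$$
On the axes, $1/h_1$ is a product of the variables $1/I_1$ or $1/J_1$. By Proposition \ref{Buse}, these are exactly the recursion and the boundary values of $Z^{\rm stat}$. The variance is then given by Proposition \ref{Var}.

The values of $I_i$ and $J_i$ on the axes are independent of $\omega^{(i+1)}$, and all later layers are functions of $\omega^{(i+1)}$. This gives the last claim. \qed

\subsection{Proof of Proposition \ref{P2}}
Let $H(x)=\log h_1(x)-\gamma|x|$. It does not depend on $t$, and
$$\log\varphi_1(x)=H(x)-\kappa|x|-\log r_1 .$$
The increments of $H$ along a row or a column are i.i.d.\ and centered, with variance $\Psi'(\theta/2)$ and all moments finite. Hence $\E|H(x)-H(y)|^p\leq C_p\|x-y\|^{p/2}$ for all $p\geq2$. By Kolmogorov's criterion, the linearly interpolated fields $\kappa H(\kappa^{-2}\cdot)$ are tight, and $\E\max_{|x|\leq L}|H(x)|\leq C\sqrt L$.

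On the two axes these fields converge to independent Brownian motions. The increments of $H$ are translation invariant in law, so by Propositions \ref{P1} and \ref{Var} the variance of $H(x+(n,n))-H(x)$ is $O(n^{2/3})$. Every limit is therefore constant in the diagonal direction. Thus $\kappa H(\kappa^{-2}z)$ converges to $\sqrt{\Psi'(\theta/2)}\,B(z_1-z_2)$.

A dyadic union bound shows that, with probability $1-O(R^{-1/2})$, we have $H(x)\leq\kappa|x|/2$ for all $|x|\geq R\kappa^{-2}$. On this event, the points of level below $R\kappa^{-2}$ are polynomially many in $1/\kappa$, and the others contribute $O(\kappa^{-2})$ to $r_1^2=\sum_xe^{2H(x)-2\kappa|x|}$. So
$$\log r_1=\max_{|x|\leq R\kappa^{-2}}\big(H(x)-\kappa|x|\big)+O(\log(1/\kappa)).$$
Multiply by $\kappa$, let $\kappa\to0$, and then let $R\to\infty$. \qed

\end{document}
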